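\documentclass[twoside,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\RAN}{2\text{-}\mathsf{RAN}}
\newcommand{\CARD}{\mathrm{CARD}}
\newcommand{\WPHP}{\mathrm{WPHP}}
\newcommand{\GPHP}{\mathrm{GPHP}}
\newcommand{\FRT}{\mathrm{FRT}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title[Definable Pigeonhole and Ramsey Principles]{The Hierarchy of Definable Pigeonhole and Ramsey Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Without $B\Sigma_{n+1}$, finite pigeonhole and Ramsey principles can fail for $\Sigma_{n+1}$-definable maps. All implications over $I\Sigma_n$ between the $\Sigma_{n+1}$-instances of $\CARD$, $\GPHP$, $\WPHP$ and Finite Ramsey Theorem are determined here. The Ramsey principles form a strict hierarchy in which both the exponent and the number of colors matter. It is also shown that the full scheme $\CARD$ does not imply $\GPHP(\Sigma_{n+1})$, which answers a question of Kaye, and that the existence of $2$-random reals does not imply $\GPHP(\Sigma_2)$, which answers a question of Wang.
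\end{abstract}

\maketitle

\section{Introduction}

The pigeonhole principle and Finite Ramsey Theorem are provable in $I\Sigma_1$ for coded maps. For maps that are merely definable they become new axioms, and we begin with what is known about their strength.

Dimitracopoulos and Paris \cite{DP} proved that the usual pigeonhole principle for $\Sigma_{n+1}$-maps is equivalent to $B\Sigma_{n+1}$. In his study of $\kappa$-like models, Kaye \cite{Kaye95} isolated two much weaker schemes, the cardinality scheme $\CARD$ and the generalized pigeonhole principle $\GPHP$, and asked whether they are equivalent.

Such schemes reappeared in reverse mathematics, in connection with the axiom $\RAN$ that there is a $2$-random real relative to every set. Conidis and Slaman \cite{CS} derived $\CARD(\Sigma_2)$ from it. Slaman and Haken (see \cite{Haken}) showed that it does not imply $B\Sigma_2$, and Haken built a $\kappa$-like model in which $B\Sigma_2$ fails. Belanger et al.\ \cite{BCWWY} bounded the first order consequences of $\RAN$ by the weak pigeonhole principle $\WPHP(\Sigma_2)$.

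The closest predecessor of this article is Wang \cite{Wang}. He proved that over $I\Sigma_n$, $\CARD(\Sigma_{n+1})$ does not imply $\GPHP(\Sigma_{n+1})$, and the definable Finite Ramsey Theorem $\FRT(\Sigma_{n+1})$ does not imply $\WPHP(\Sigma_{n+1})$. He left open Kaye's question, the relations among the principles $\FRT^e_k(\Sigma_{n+1})$ for $k$-colorings of $e$-sets, and whether $\RAN$ implies $\GPHP(\Sigma_2)$. We settle all three problems. Throughout, $n$ is a positive integer, and $\FRT^e$ allows any number of colors.

\begin{theorem}\label{thm:diagram}
Over $I\Sigma_n$, the $\Sigma_{n+1}$-instances of the principles satisfy
\[
 \FRT \to \cdots \to \FRT^3 \to \FRT^3_2 \to \FRT^2 \to \FRT^2_2 \to \GPHP \to \CARD
\]
and $\WPHP\to\GPHP$. The only implications between two of these principles are those that follow by transitivity. Moreover, $\FRT^e_k(\Sigma_{n+1})$ is equivalent to $\FRT^e_2(\Sigma_{n+1})$ for all standard $e\geq1$ and $k\geq 2$.
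\end{theorem}

Three of the separations hold even if the hypothesis is assumed for all formulae.

\begin{theorem}\label{thm:full}\leavevmode
\begin{enumerate}
 \item $I\Sigma_n+\CARD\not\vdash\GPHP(\Sigma_{n+1})$.
 \item $I\Sigma_n+\WPHP\not\vdash\FRT^2_2(\Sigma_{n+1})$.
 \item $I\Sigma_n+\FRT\not\vdash\WPHP(\Sigma_{n+1})$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ran}
$\RCA_0+\RAN+\CARD\not\vdash\GPHP(\Sigma_2)$.
\end{theorem}

Parts (1) and (3) of Theorem \ref{thm:full} strengthen Wang's two separations. The indices are optimal, because $I\Sigma_n$ proves the $\Sigma_n$-instances of all these principles and $B\Sigma_{n+1}$ proves the $\Sigma_{n+1}$-instances. Part (2) corrects the summary in \cite[\S7]{Wang}, which lists the implication $\WPHP(\Sigma_{n+1})\to\FRT^e_k(\Sigma_{n+1})$ without proof.

Section 2 gives the definitions and the model constructions used throughout. Section 3 proves the positive implications and a criterion for the failure of Ramsey principles. Section 4 answers Kaye's question. Section 5 treats $\WPHP$ and $\RAN$. Section 6 shows that the Ramsey hierarchy is strict, and section 7 separates the full scheme $\FRT$ from $\WPHP(\Sigma_{n+1})$. Section 8 lists some remaining questions.

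\section{Formalizations}

For background see \cite{HP,KayeBook}. A set or map is \emph{$M$-finite} if it is coded in the model $M$. It is identified with its code, so it also has an interpretation in extensions of $M$. When a number $y$ is used as a domain or range it stands for $\{0,\ldots,y-1\}$, and $[X]^e$ is the set of $e$-element subsets of $X$. Definitions may use parameters. For a class $\Gamma$ of first order formulae, the principles are as follows.
\begin{itemize}
 \item $\CARD(\Gamma)$: no $\Gamma$-definable map injects the universe into a number.
 \item $\GPHP(\Gamma)$: for every $x$ there is $y$ such that no $\Gamma$-definable map injects $y$ into $x$.
 \item $\WPHP(\Gamma)$: for $x>0$, no $\Gamma$-definable map injects $2x$ into $x$.
 \item $\FRT^e_k(\Gamma)$: for every $x$ there is $y$ such that each $\Gamma$-definable $\chi:[y]^e\to k$ is constant on $[H]^e$ for some coded $H\subseteq y$ of size $x$.
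\end{itemize}
Such an $H$ is called \emph{homogeneous}. As in \cite{Wang}, $\FRT^e(\Gamma)$ means $\forall k\,\FRT^e_k(\Gamma)$ and $\FRT(\Gamma)$ means $\forall e\,\FRT^e(\Gamma)$. If $\Gamma$ is omitted, all first order formulae are allowed.

\begin{theorem}[{\cite[Theorems 2.1 and 3.3]{Wang}}]\label{thm:known}
The following hold over $I\Sigma_n$.
\begin{enumerate}
 \item $\WPHP(\Sigma_{n+1})\to\GPHP(\Sigma_{n+1})\to\CARD(\Sigma_{n+1})$.
 \item $\GPHP(\Sigma_{n+1})$, $\FRT^1_2(\Sigma_{n+1})$ and $\FRT^1(\Sigma_{n+1})$ are equivalent.
\end{enumerate}
\end{theorem}

All our models extend one model $K$. Fix a nonstandard element $a$ of an elementary extension of $\NN$, and let $K$ consist of the elements that are $\Sigma_{n+1}$-definable from $a$. By Paris and Kirby (see \cite[Chapter 10]{KayeBook}), $K$ is a $\Sigma_{n+1}$-elementary submodel and satisfies $I\Sigma_n$. In particular, every true $\Pi_2$-sentence holds in $K$.

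Call an extension \emph{good} if it is countable, cofinal and $\Sigma_{n+1}$-elementary, and satisfies $I\Sigma_n$. A good extension of $K$ can enumerate $K$, in the manner of \cite[Lemma 3.2]{Wang}.

\begin{lemma}\label{lem:enum}
Let $N$ be a good extension of $K$. There are a downward closed $I\subseteq[0,a)^N$ and a map $\eta:I\to N$ with $K\subseteq\ran\eta$, such that $\eta{\restriction}[0,i]$ is $N$-finite for each $i\in I$, and the partial map $i\mapsto\eta{\restriction}[0,i]$ is $\Sigma_{n+1}$-definable in $N$.
\end{lemma}

\begin{proof}
Let $\theta(j,w)$ be a universal $\Pi_n$-formula with parameter $a$. Each element of $K$ is the first component $(w)_0$ of the least solution $w$ of $\theta(j,w)$ for some $j\in\NN$. By elementarity $w$ is still the least solution in $N$.

In $N$, list lexicographically the pairs $(w,j)$ such that $j<a$ and $w$ is the least solution of $\theta(j,w)$. If $(w,j)$ is the $i$-th pair, put $\eta(i)=(w)_0$. Each $j$ occurs at most once, so $i<a$. The part of the list with $w<s$ is computed from $\{(j,w)\in a\times s:\theta(j,w)\}$. This set is $N$-finite by $I\Sigma_n$, and being its code is a $\Sigma_{n+1}$-property by $B\Sigma_n$.
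\end{proof}

Thus, for a primitive recursive relation $P$, the map sending $d$ to the least $i$ with $P(\eta(i),d)$ is a partial $\Sigma_{n+1}$-map into $a$. It is defined whenever $P(z,d)$ holds for some $z\in K$.

We use the ultrapowers of Paris \cite{Paris}, with countably many coordinates. Let $M\models I\Sigma_n$ be countable and let $(D_\alpha:\alpha\in\Lambda)$ be a countable family of nonempty $M$-finite sets. The letter $F$ denotes genuinely finite subsets of $\Lambda$, and $D_F=\prod_{\alpha\in F}D_\alpha$. A \emph{term} is an $M$-finite function on some $D_F$, and a \emph{cylinder} is an $M$-finite subset of some $D_F$. Both are identified with their lifts to larger $F$.

The ultrafilters of the algebra of cylinders form a compact metrizable space $\Omega$, whose clopen sets correspond to the cylinders. For $U\in\Omega$, let $M_U$ be the structure of terms modulo $U$. Let $c_\alpha$ be the class of the $\alpha$-th projection, and $c_F=(c_\alpha)_{\alpha\in F}$. An element \emph{has support} $F$ if it is the class of a term on $D_F$. Where no confusion arises, a term also denotes its class.

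\begin{lemma}\label{lem:ext}\leavevmode
\begin{enumerate}
 \item If $\varphi$ is $\Sigma_n$ or $\Pi_n$ and $\vec f$ are terms, then $M_U\models\varphi(\vec f)$ if and only if $\{d:M\models\varphi(\vec f(d))\}\in U$. In particular, the class of a term $f$ on $D_F$ is $f(c_F)$.
 \item $M_U$ is a good extension of $M$.
 \item For any formula $\varphi$ and terms $\vec f$, the set $\{U:M_U\models\varphi(\vec f)\}$ is Borel.
 \item An $M$-finite permutation $T$ of $D_F$ induces a homeomorphism $U\mapsto TU=\{Z:T^{-1}Z\in U\}$ of $\Omega$, and $f\mapsto f\circ T$ induces an isomorphism $M_{TU}\to M_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is proved like \L o\'s's theorem. At an existential step, strong $\Sigma_n$-collection bounds witnesses for all $d$ that have one, so the least witnesses form a term.

Terms are bounded, so the extension is cofinal. By (1), a $\Pi_n$-formula with parameters in $M$ that has a solution in $M_U$ has one in $M$. This gives $\Sigma_{n+1}$-elementarity. Suppose that $\varphi$ is $\Sigma_n$ and $M_U\models\varphi(g,p)$. Send $d$ to the least $v\leq g(d)$ with $M\models\varphi(v,p(d))$, and to $0$ if there is none. This is a term, and by (1) it is the least solution of $\varphi(v,p)$ in $M_U$. So (2) holds.

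Part (3) follows by induction on $\varphi$, since there are countably many terms. Part (4) is immediate from the definitions.
\end{proof}

An ultrafilter $U_\alpha$ on the $M$-finite subsets of $D_\alpha$ is \emph{$b$-complete} if every $M$-finite map on $D_\alpha$ with at most $b$ values is constant on a member of $U_\alpha$. Suppose that $\Lambda$ is linearly ordered. A family $(U_\alpha)$ is \emph{separated} by numbers $b_\alpha\geq2$ if each $U_\alpha$ is $b_\alpha$-complete and
\begin{equation}\label{eq:sep}
 b_\alpha\geq b_\beta^{|D_F|}\quad\text{whenever $\beta$ and all members of $F$ are below $\alpha$.}
\end{equation}
A \emph{box} is a product $\prod_{\alpha\in F}X_\alpha$ with $X_\alpha\in U_\alpha$.

\begin{lemma}\label{lem:box}
The boxes of a separated family generate an ultrafilter $U\in\Omega$. In $M_U$, every element below $b_\beta$ has a support consisting of indices $\leq\beta$. If $\beta$ is the least index, then every element below $b_\beta$ belongs to $M$.
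\end{lemma}

\begin{proof}
We show by induction on $|F|$ that a term $f$ on $D_F$ with at most $b_{\min F}$ values is constant on a box. For $|F|=1$ this is completeness. Otherwise let $\alpha=\max F$. By \eqref{eq:sep}, the map $d_\alpha\mapsto f(\cdot,d_\alpha)$ has at most $b_\alpha$ values, so it is constant on a member of $U_\alpha$. Apply the induction hypothesis to this constant value.

The first and last assertions follow. For the second, let $f:D_F\to b_\beta$, and split $F$ into the set $F_0$ of indices $\leq\beta$ and the rest $F_1$, which we may assume nonempty. The map $d\mapsto f(\cdot,d)$ on $D_{F_1}$ has at most $b_\beta^{|D_{F_0}|}\leq b_{\min F_1}$ values, so it is constant on a box.
\end{proof}

\section{Basics}

We first prove the implications in Theorem \ref{thm:diagram} that are not already known.

\begin{proposition}\label{pro:impl}
Let $e\geq1$ and $k\geq2$ be standard. Then $I\Sigma_n$ proves
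\[
 \FRT^e_2(\Sigma_{n+1})\leftrightarrow\FRT^e_k(\Sigma_{n+1})
 \quad\text{and}\quad
 \FRT^{e+1}_2(\Sigma_{n+1})\to\FRT^e(\Sigma_{n+1}).
\]
\end{proposition}

\begin{proof}
The equivalence follows by external induction on $k$. Merge two colors, take a sufficiently large homogeneous set, and apply $\FRT^e_2(\Sigma_{n+1})$ inside this coded set.

Assume $\FRT^{e+1}_2(\Sigma_{n+1})$. Coloring sets by their least elements gives $\FRT^1_2(\Sigma_{n+1})$, hence $\GPHP(\Sigma_{n+1})$. Given arbitrary $x$ and $r$, choose $m$ with no $\Sigma_{n+1}$-injection $m\to r$. Let $y$ witness $\FRT^{e+1}_3(\Sigma_{n+1})$ for the size $em+x+e$.

Let $\chi:[y]^e\to r$ be $\Sigma_{n+1}$. Color $d_0<\cdots<d_e$ by the relation $<$, $=$ or $>$ that holds between $\chi(d_0,\ldots,d_{e-1})$ and $\chi(d_1,\ldots,d_e)$. Take a homogeneous $H$ of size $em+x+e$, with color $R$. If $d,d'\in[H]^e$ and $\max d<\min d'$, then sliding a window of length $e$ along $d\cup d'$ shows, in $e$ steps, that $\chi(d)\mathrel R\chi(d')$. If $R$ were strict, $m$ successive blocks of $H$ would give a $\Sigma_{n+1}$-injection $m\to r$. So $R$ is equality. Hence all $e$-subsets of the first $x$ elements of $H$ have the same color as the set of the last $e$ elements.
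\end{proof}

A \emph{face} of a finite set is a subset omitting exactly one element.

\begin{lemma}\label{lem:faces}
Let $t$ be a finite linear order and $l<|t|$. If a coloring of $[t]^l$ is preserved by the order isomorphism between any two faces of $t$, then it is constant.
\end{lemma}

\begin{proof}
Compare the faces omitting two adjacent points. This shows that the color of an $l$-set does not change when one of its elements moves to an adjacent vacant place. Such moves connect all $l$-sets.
\end{proof}

Let $N$ be a good extension of $K$. A subset $t$ of $N$ of standard finite size is \emph{uniform} if any two subsets of $t$ of equal size belong to the same $K$-finite sets. By Lemma \ref{lem:faces}, it suffices that all faces of $t$ belong to the same $K$-finite sets. The next proof adapts Sierpi\'nski's coloring of pairs of reals.

\begin{lemma}\label{lem:sierp}
Let $e\geq1$ be standard. A good extension $N$ of $K$ that satisfies $\FRT^{e+1}_2(\Sigma_{n+1})$ has a uniform subset of size $e+1$.
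\end{lemma}

\begin{proof}
Suppose not. Since $N\models\GPHP(\Sigma_{n+1})$, there is $m$ that has no $\Sigma_{n+1}$-injection into the set of binary strings of length less than $a$. For an $e$-set $v$ and $i\in I$, let $\tau_v(i)$ be $1$ if $v\in\eta(i)$ and $0$ otherwise.

For an $(e+1)$-set $d$ and $j\leq e$, let $d^j$ be the face omitting the $j$-th element. As $d$ is not uniform, there is a least $i$ for which the sequence $(\tau_{d^j}(i):j\leq e)$ is not constant. Color $d$ by this sequence. By Lemma \ref{lem:enum}, this is a $\Sigma_{n+1}$-coloring with at most $2^{e+1}$ colors. By Proposition \ref{pro:impl}, it has a homogeneous set $H$ of size $m+e$.

Choose $j<e$ such that entries $j$ and $j+1$ of the color of $H$ differ, and let $\epsilon$ be entry $j+1$. Let $P$ consist of the $j$ least and the $e-1-j$ greatest elements of $H$. Let $h_0<\cdots<h_m$ be the other elements, and put $\tau_l=\tau_{P\cup\{h_l\}}$. For $l<l'$, the color of $P\cup\{h_l,h_{l'}\}$ shows that $\tau_l$ and $\tau_{l'}$ differ, and that $\tau_l$ has the bit $\epsilon$ at their first difference.

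Send $l<m$ to the longest common initial segment of $\tau_l$ and $\tau_{l+1}$. This map is $\Sigma_{n+1}$. If $l<l'$ had the same image $\sigma$, then $\tau_{l+1}$ would extend $\sigma^\frown(1-\epsilon)$ and $\tau_{l'}$ would extend $\sigma^\frown\epsilon$, which is impossible as $l+1\leq l'$. So the map is injective, contrary to the choice of $m$.
\end{proof}

\section{Cardinality Scheme and Kaye's Question}

Say that $K$ is \emph{thick} in a good extension $M$ if, for every nonempty $K$-finite set $Y$, each $M$-finite subset of $Y$ of size at least $|Y|/2$ contains an element of $K$. Trivially $K$ is thick in itself, so the following theorem contains Theorem \ref{thm:full}(1). The extra generality is needed for Theorem \ref{thm:ran}.

\begin{theorem}\label{thm:card}
If $K$ is thick in $M$, then $M$ has a good extension satisfying $\CARD+\neg\GPHP(\Sigma_{n+1})$.
\end{theorem}

The construction imitates the Feferman--Levy model \cite{FL}. Every bounded interval is collapsed using a suitable parameter, as in \cite[Lemma 4.4]{Wang}, and symmetry prevents any formula from combining the collapses.

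Let $\Lambda=\NN$. Choose a cofinal sequence of elements $b_k\geq2$ of $K$ such that \eqref{eq:sep} holds with $D_k=b_k^a$. An $M$-finite $X\subseteq D_k$ is \emph{large} if $|X|\geq b_k^{a-m}$ for some $m\in\NN$. The other sets form an ideal. So the ultrafilters consisting of large sets form a compact metrizable space, whose nonempty basic open sets are given by the large sets.

Any $M$-finite partition of a large set into at most $b_k$ pieces has a large piece. Hence the $b_k$-complete ultrafilters form a dense $G_\delta$ subspace $P_k$. The product $P=\prod_kP_k$ is a Polish space. By Lemma \ref{lem:box}, each point of $P$ generates some $U\in\Omega$, and we identify the two. This map $P\to\Omega$ is continuous, since a cylinder belongs to $U$ exactly when it contains a box.

\begin{lemma}\label{lem:collapse}
For comeager many $U\in P$, $M_U\models\neg\GPHP(\Sigma_{n+1})$.
\end{lemma}

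\begin{proof}
Fix $k$, an element $z<b_k$ of $M$, and a large $X\subseteq D_k$. Count in $M$ over all maps $g:D_k\to b_k$. The quantity $|X\cap g^{-1}(z)|$ has mean $|X|/b_k\geq8$, and its variance is at most its mean. By Chebyshev's inequality, it is at least $|X|/(2b_k)$ for at least half of all $g$. By thickness, some such $g$ lies in $K$, and then $X\cap g^{-1}(z)$ is large. So comeager many $U$ have the following property: for all $k$, each $z<b_k$ in $M$ equals $g(c_k)$ for some $g\in K$.

Fix such a $U$ and let $v<b_k$ in $M_U$. By Lemma \ref{lem:box}, $v=f(c_0,\ldots,c_k)$ for an $M$-finite $f:D_0\times\cdots\times D_k\to b_k$. The lexicographic list of all such maps is coded in $K$ and has length at most $b_{k+1}$. The position of $f$ in it is therefore $g(c_{k+1})$ for some $g\in K$. Thus $v=h(c_0,\ldots,c_{k+1})$ for some $h\in K$.

Send $v$ to the least $i$ such that $\eta(i)$ is a function taking the value $v$ at $(c_0,\ldots,c_{k+1})$. This is a $\Sigma_{n+1}$-injection $b_k\to a$, and the $b_k$ are cofinal.
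\end{proof}

\begin{lemma}\label{lem:undef}
For comeager many $U\in P$, no $c_k$ is definable in $M_U$ from a parameter with support below $k$.
\end{lemma}

\begin{proof}
Fix $k$, a formula $\varphi$, and a term $p$ with support below $k$. Let $E$ be the Borel set of those $U\in P$ for which $c_k$ is the unique solution of $\varphi(v,p)$ in $M_U$. It suffices to show that $E$ is meager.

Otherwise $E$ is comeager in a basic open set $O$, given by large sets $X_0,\ldots,X_l$ with $l\geq k$. Let $\pi$ be an $M$-finite permutation of $D_k$ that permutes $X_k$ cyclically, and let $T$ apply $\pi$ to coordinate $k$. Permutations preserve largeness and completeness, so $T$ induces a homeomorphism of $O$. Hence there is $U\in O$ with both $U$ and $TU$ in $E$. By Lemma \ref{lem:ext}(4), both $c_k$ and $\pi(c_k)$ satisfy $\varphi(v,p)$ in $M_U$. They are distinct, because $\pi$ has no fixed point in $X_k$. This contradicts $U\in E$.
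\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:card}]
Take $U$ as in both lemmas. Suppose that $J:M_U\to b$ is an injection definable from $p$. Choose $k\geq1$ such that $b\leq b_{k-1}$ and $p$ has support below $k$. By Lemma \ref{lem:box}, $J(c_k)$ also has support below $k$. But $c_k$ is definable from the pair $(p,J(c_k))$, contradicting Lemma \ref{lem:undef}.
\end{proof}

\section{Weak Pigeonhole Principle and Random Reals}

This section proves Theorems \ref{thm:full}(2) and \ref{thm:ran} by means of one model.

\begin{theorem}\label{thm:random}
There is a good extension $M$ of $K$ such that
\begin{enumerate}
 \item $K$ is thick in $M$;
 \item $M\models\WPHP$;
 \item every good extension of $M$ is the first order part of a model of $\RCA_0+\RAN$.
\end{enumerate}
\end{theorem}

Measure now takes the place of category. The construction is an analogue of Solovay's random real model, based on Loeb measure; compare \cite{Krajicek}.

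Work over $K$, and let each nonempty $K$-finite set occur infinitely often among the $D_\alpha$. For a cylinder $Z\subseteq D_F$, let $\mu(Z)$ be the standard part of $|Z|/|D_F|$. By compactness, $\mu$ extends to a Borel probability measure on $\Omega$. Every Borel set is approximated in measure by cylinders. We show that $M=K_U$ works for almost all $U$.

\begin{lemma}
For almost all $U$, $K$ is thick in $K_U$.
\end{lemma}

\begin{proof}
Fix $Y$. It suffices to consider one term $A$, on $D_F$ say, all of whose values are subsets of $Y$ of size at least $|Y|/2$. Put $Z_0=D_F$. Given $Z_i$, double counting in $K$ yields $g_i\in Y$ that belongs to $A(d)$ for at least half of the $d\in Z_i$. Put $Z_{i+1}=\{d\in Z_i:g_i\notin A(d)\}$. If $A(c_F)$ contains no element of $K$, then $Z_i\in U$ for all $i\in\NN$. Since $\mu(Z_i)\leq2^{-i}$, this event is null.
\end{proof}

\begin{lemma}
For almost all $U$, $K_U\models\WPHP$.
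\end{lemma}

\begin{proof}
If $0<x\leq b\in K$ and $y=b!$, then $y/x$ copies of an injection $2x\to x$ form an injection $2y\to y$. So fix a positive $y\in K$, a formula $\varphi$ and a term $p$. Let $E$ be the set of $U$ such that $\varphi(\cdot,\cdot,p)$ defines an injection $J:2y\to y$ in $K_U$. Assume for a contradiction that $\mu(E)>0$.

Choose $\alpha$ outside the support of $p$ with $D_\alpha=2y$. For each term $t$ with values below $y$, let $E_t$ be the set of $U\in E$ such that $K_U\models J(c_\alpha)=t$. These Borel sets cover $E$, so finitely many of them cover more than three quarters of it. Make those disjoint, approximate them by disjoint cylinders, and glue the corresponding terms along these cylinders. This gives one term $t$ with $\mu(E_t)>\frac34\mu(E)$. Write it as $t(r,w)$ with $r\in D_\alpha$ and $w\in D_F$, where $\alpha\notin F$ and $F$ supports $p$.

Any $K$-finite family $(\pi_w:w\in D_F)$ of permutations of $2y$ gives a permutation $T(r,w)=(\pi_w(r),w)$. The induced homeomorphism preserves $\mu$. It also preserves $E$, by Lemma \ref{lem:ext}(4) and $p\circ T=p$.

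Let $\pi_w$ permute each fiber of $t(\cdot,w)$ cyclically, and put $Z=\{(r,w):\pi_w(r)=r\}$. If $U$ and $TU$ are both in $E_t$, then in $K_U$
\[
 J(\pi_{c_F}(c_\alpha))=t(\pi_{c_F}(c_\alpha),c_F)=t(c_\alpha,c_F)=J(c_\alpha),
\]
so $Z\in U$ by injectivity. Therefore
\[
 \mu(E\cap Z)\geq2\mu(E_t)-\mu(E)>\mu(E)/2.
\]
On the other hand, each $\pi_w$ has at most $y$ fixed points among its $2y$ arguments. So another family of permutations moves $Z$ to a set disjoint from $Z$. As this too preserves $\mu$ and $E$, we get $\mu(E\cap Z)\leq\mu(E)/2$, a contradiction.
\end{proof}

For the definition of $2$-randomness in $\RCA_0$ see \cite{ADR,NS}. We only need the following theorem of Nies and Shafer \cite[\S4]{NS}, in which $C^Z$ is plain Kolmogorov complexity relative to $Z$. Provably in $\RCA_0$, if there is $b$ such that $C^Z(X{\restriction}m)\geq m-b$ for unboundedly many $m$, then $X$ is $2$-random relative to $Z$.

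\begin{proof}[Proof of Theorem \ref{thm:random}]
It remains to obtain (3) for almost all $U$. Let $(l_k:k\in\NN)$ be cofinal in $K$. For $j,k\in\NN$, choose distinct indices $\alpha(j,k)$ such that $D_{\alpha(j,k)}$ is the set of binary strings of length $l_k$. In any good extension $N$ of $K_U$, the concatenation of $c_{\alpha(j,0)},c_{\alpha(j,1)},\ldots$ defines a set $X_j\subseteq N$ whose proper initial segments are $N$-finite. Put $Z_j=X_0\oplus\cdots\oplus X_{j-1}$.

Fix $b\in K$ and a bounded formula $\theta(u,w,X_0,\ldots,X_{j-1})$ with no other parameters. For $s\in K$, the set $S_s=\{u<b:\exists w<s\ \theta\}$ is computed from sufficiently long initial segments of the $X_i$, so it is given by a term. Let $\nu(s)$ be the average of $|S_s|$ over all possible such segments, calculated in $K$. The function $\nu$ is primitive recursive, nondecreasing and bounded by $b$. By $I\Sigma_1$, some $s_0\in K$ maximizes $\lfloor a\nu(s)\rfloor$. For $s\geq s_0$, the proportion of segments with $S_s\neq S_{s_0}$ is then less than $1/a$, so this event is null.

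Since $K$ is countable and cofinal, for almost all $U$ and every $N$ as above, the set $\{u<b:N\models\exists w\,\theta\}$ equals the $N$-finite set $S_{s_0}$. Parameters from $N$ can be absorbed into $u$. So, almost surely, every such $N$ satisfies $\Sigma^0_1$-induction relative to the $X_j$. The sets that are $\Delta^0_1$ in some $Z_j$ then form a model of $\RCA_0$ \cite[Lemma IX.1.8]{Simpson}.

Next let $m,s\in K$ with $m>a$. For any oracle, fewer than $2^{m-a}$ strings have a description of length less than $m-a$ that halts within $s$ steps. The sets $X_j$ and $Z_j$ use disjoint coordinates. So the event that $X_j{\restriction}m$ has such a description relative to $Z_j$ is null. By cofinality, almost surely every such $N$ satisfies $C^{Z_j}(X_j{\restriction}m)\geq m-a$ for all $j$ and all $m>a$ in $K$. Hence $X_j$ is $2$-random relative to $Z_j$, and so relative to every set computable from $Z_j$.
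\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:full}(2) and \ref{thm:ran}]
Take $M$ from Theorem \ref{thm:random}. Let $z\neq z'$ be elements of $M$ below $y\in K$. Half of the subsets of $y$ contain exactly one of them, and by thickness one such subset is coded in $K$. So $M$ has no uniform pair. By Lemma \ref{lem:sierp}, $M\models\WPHP+\neg\FRT^2_2(\Sigma_{n+1})$.

For Theorem \ref{thm:ran}, let $n=1$ and apply Theorem \ref{thm:card} to $M$. The resulting model is the first order part of a model of $\RCA_0+\RAN$.
\end{proof}

\section{Exponents and Colors in Finite Ramsey Theorem}

Here we show that every step of the Ramsey hierarchy is strict.

\begin{theorem}\label{thm:hier}\leavevmode
\begin{enumerate}
 \item For $e\geq1$, $I\Sigma_n+\FRT^e(\Sigma_{n+1})\not\vdash\FRT^{e+1}_2(\Sigma_{n+1})$.
 \item For $e\geq2$, $I\Sigma_n+\FRT^e_2(\Sigma_{n+1})\not\vdash\FRT^e(\Sigma_{n+1})$.
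\end{enumerate}
\end{theorem}

By Theorem \ref{thm:known}(2), the restriction $e\geq2$ is necessary. As in \cite[Lemma 5.2]{Wang}, our ultrafilters are generated by homogeneous sets. We also make them canonical, in order to control all tuples in the extension.

We start with some ordinary finite combinatorics. Fix $e\geq2$. An \emph{$e$-graph} is a set of $e$-element sets. A \emph{clique} in it is an $(e+1)$-element set all of whose faces belong to it. A \emph{cell} of a finite set $V$ is a set of $e$ distinct subsets of $V$ that either are all singletons or have more than $e$ points in their union. This union is the \emph{field} of the cell.

A \emph{$j$-structure} is a finite linear order in which some cells are given one color below $j$, so that no color class has a clique. A substructure retains the cells whose fields it contains. We write $\Emb(A,B)$ for the set of isomorphisms from $A$ onto substructures of $B$. The color of an $e$-set of points means the color of the cell of its singletons. An $e$-set has no other cell, so all $e$-sets of a given color are isomorphic substructures. A $0$-structure is just a linear order, whatever $e$ is, and part (1) of the theorem uses only these.

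Any two members of a clique lie in a common face. So any two points in the union of a monochromatic clique lie in the field of a colored cell. This has two consequences.

First, $j$-structures have \emph{free amalgams}. If two of them agree on their intersection, then their union, with any linear order extending both orders and with no further colored cells, is a $j$-structure.

Second, the theorem of Ne\v set\v ril and R\"odl \cite{NR} applies. It concerns any class of finite ordered relational structures defined by forbidding structures in which every two points lie in a common tuple of a relation other than the order. It says that for $A,B$ in the class and $r\in\NN$, there is $C$ in the class such that every $r$-coloring of $\Emb(A,C)$ is constant on $\Emb(A,B')$ for some copy $B'$ of $B$ in $C$. In our case each color and each order type of cell gives a relation on fields. Only finitely many of these relations occur in $A$ and $B$.

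The next lemma is a canonization theorem in the style of Erd\H os and Rado \cite{ER}; see \cite{PV} for ordered hypergraphs. A map $f$ on $L\times\Emb(A,B)$ is \emph{canonical} if there are $\lambda:L\to L$ and sets $S(l)\subseteq A$ such that
\[
 f(l,d)=f(l',d')\iff\lambda(l)=\lambda(l')\ \text{ and }\ d[S(l)]=d'[S(l')].
\]

\begin{lemma}\label{lem:canon}
For $j$-structures $A,B$ and a finite set $L$, there is a $j$-structure $C$ such that every map $f$ on $L\times\Emb(A,C)$ is canonical on $L\times\Emb(A,B')$ for some copy $B'$ of $B$ in $C$.
\end{lemma}

\begin{proof}
We may assume that every $j$-structure with at most $3|A|$ points embeds in $B$. The \emph{shape} of a pair $(d,d')$ of embeddings of $A$ is the isomorphism type of $\ran d\cup\ran d'$ together with $d$ and $d'$. There are finitely many shapes. Repeated use of the Ne\v set\v ril--R\"odl theorem gives $C$ such that, for each $f$, there is a copy $B'$ on which the truth of $f(l,d)=f(l',d')$ depends only on $l$, $l'$ and the shape of $(d,d')$.

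Every configuration of three embeddings occurs in $B'$. So the same rule defines an equivalence relation $\sim$ on $L\times\Emb(A,V)$ for every $j$-structure $V$, and we may enlarge the ambient structure whenever convenient.

Call $u\in A$ \emph{idle} for $l$ if $(l,d)\sim(l,d')$ for some $d,d'$ that differ exactly at $u$. Let $S(l)$ be the set of points that are not idle for $l$. Say that $d,d'$ are \emph{free over} $S\subseteq A$ if they agree on $S$ and their ranges are freely amalgamated over $d[S]$. Given two embeddings that agree on $S$, amalgamation provides a third that is free over $S$ from each. So in Steps 1 and 2 it suffices to treat free pairs.

\emph{Step 1. If $u$ is idle for $l$ and $d,d'$ differ only at $u$, then $(l,d)\sim(l,d')$.}
Let $d,d'$ be free over $A-\{u\}$. Take a shape witnessing that $u$ is idle, with the second embedding larger at $u$. Realize it on $(d,d^*)$ and on $(d',d^*)$, where $d^*(u)$ is a new point. Amalgamate these two structures freely over $\ran d^*$, ordering $d(u)$ and $d'(u)$ as given. Then $(d,d')$ has its original shape, and $(l,d)\sim(l,d^*)\sim(l,d')$.

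\emph{Step 2. If $d,d'$ agree on $S=S(l)$, then $(l,d)\sim(l,d')$.}
Let $d,d'$ be free over $S$. Add to the linear order $\ran d\cup\ran d'$ new points $d^*(u)$ for $u\notin S$, and let $d^*=d$ on $S$. Place them so that $d^*$ is increasing and, in each interval determined by $d[S]$, the new points lie above the old ones. Pass from $d$ to $d^*$ by changing one value at a time from the top down, and then from $d^*$ to $d'$ from the bottom up. All maps in this chain are increasing. Copy the colored cells of $A$ along each of them, and color nothing else.

Consider the projection sending $d(u)$, $d'(u)$ and $d^*(u)$ to $u$. It sends each colored cell to a cell of the same color. Any two members of a monochromatic clique are subsets of the range of one map of the chain, where the projection is injective. So such a clique would project to one in $A$. Hence we have a $j$-structure in which all maps of the chain are embeddings. None of their ranges meets both $\ran d-d[S]$ and $\ran d'-d[S]$, so $(d,d')$ keeps its shape. Now apply Step 1 along the chain.

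\emph{Step 3. If $(l,d)\sim(l',d')$, then $d[S(l)]=d'[S(l')]$.}
By Step 2 and amalgamation, we may assume that $\ran d\cap\ran d'\subseteq d'[S(l')]$. Suppose that $d(u)\notin d'[S(l')]$. Duplicate the point $d(u)$ by amalgamation over all the other points. This gives $d''$, differing from $d$ exactly at $u$, such that $(d'',d')$ has the shape of $(d,d')$. Then $(l,d'')\sim(l,d)$, so $u\notin S(l)$. This proves one inclusion, and the other is symmetric.

Finally, write $l\approx l'$ if $(l,d)\sim(l',d')$ for some $d,d'$. By amalgamation over $\ran d$, every $d$ then has such a partner in a larger structure. So $\approx$ is an equivalence relation; let $\lambda$ select representatives. Suppose that $l\approx l'$ and $d[S(l)]=d'[S(l')]$. Take $d''$ with $(l,d)\sim(l',d'')$. By Step 3, the increasing maps $d''$ and $d'$ agree on $S(l')$. By Step 2, $(l,d)\sim(l',d')$. Together with Step 3, this shows that $f$ is canonical on $B'$.
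\end{proof}

A $j$-structure is \emph{$h$-universal} if it embeds every $j$-structure with at most $h$ points. For $j'\geq j$, a $j'$-structure \emph{refines} a $j$-structure $C$ if erasing its colors $\geq j$ leaves a substructure of $C$. By the results above and exhaustive search, there is an increasing computable function $\rho$ with $\rho(h)>h$ and the following properties. Whenever $j,|A|,|L|\leq h$ and $C$ is a $\rho(h)$-universal $j$-structure:
\begin{itemize}
 \item[(R1)] each map on $\Emb(A,C)$ with at most $h$ values is constant on $\Emb(A,B)$ for some $h$-universal substructure $B$;
 \item[(R2)] each map on $L\times\Emb(A,C)$ is canonical on $L\times\Emb(A,B)$ for some $h$-universal substructure $B$;
 \item[(R3)] some $h$-universal $(j+1)$-structure refines $C$.
\end{itemize}
For (R3), embed in $C$ the reduct of an $h$-universal $(j+1)$-structure. These facts are true $\Pi_2$-sentences, so they hold in $K$.

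We now work over $K$. Let $\Lambda=\NN\times\NN$, well ordered lexicographically, and say that $(q,i)$ has \emph{level} $q$. Writing superscripts in parentheses for iteration, put
\[
 G(b)=b^{2^{a\rho^{(a)}(b)}}.
\]
Choose $b_{(0,0)}=2a$ and $b_{(q+1,0)}\geq G^{(a)}(b_{(q,0)})$ so that these numbers are cofinal in $K$. Put
\[
 b_{(q,i)}=G^{(i)}(b_{(q,0)}),\qquad y_\alpha=\rho^{(a)}(b_\alpha),\qquad x_0=2,\qquad x_{q+1}=b_{(q,0)}.
\]
Each $D_\alpha$ will be the set of increasing maps from some $K$-finite linear order into $y_\alpha$. So $|D_\alpha|\leq2^{y_\alpha}$, and \eqref{eq:sep} holds. If $\alpha$ has level $q\geq1$ and $m\in\NN$, then
\begin{equation}\label{eq:scales}
 2^{x_q^m}\leq b_{(q-1,1)}\leq b_\alpha\leq y_\alpha\leq x_{q+2}.
\end{equation}
By Lemma \ref{lem:box}, in the extensions below, every number less than $2^{x_q^m}$ has a support at levels less than $q$.

A $K$-finite $j$-structure on a subset of $y_\alpha$, with $j$ standard and the natural order, is \emph{$\alpha$-large} if it is $\rho^{(m)}(b_\alpha)$-universal for some nonstandard $m$. The order $y_\alpha$ itself is $\alpha$-large. Applied to an $\alpha$-large structure and data of size at most $b_\alpha$, each of (R1)--(R3) returns an $\alpha$-large structure.

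Our ultrafilters $U_\alpha$ are all obtained as follows. Start with an $\alpha$-large $j_0$-structure $B_0$ and $K$-finite $j$-structures $A^j$, for $j\geq j_0$, on a fixed set of size at most $b_\alpha$, each refining the previous one. Build $\alpha$-large $j_r$-structures $B_r$ for $r\in\NN$, each refining the previous one. The sets $X_r=\Emb(A^{j_r},B_r)$ are then nonempty and decreasing. Since $K$ is countable, (R1) and (R2) let us arrange that
\begin{itemize}
 \item[(U1)] each $K$-finite map on $D_\alpha$ with at most $b_\alpha$ values is constant on some $X_r$;
 \item[(U2)] each $K$-finite map on $L\times D_\alpha$ with $|L|\leq b_\alpha$ is canonical on some $L\times X_r$.
\end{itemize}
Between these steps we may add colors, but need not. The $X_r$ generate a $b_\alpha$-complete ultrafilter $U_\alpha$. Let $N$ be the extension of $K$ given by such a separated family.

Let $m\geq2$ be standard. A family $\mathcal W$ of $m$-element subsets of $N$ is \emph{stable} if none of its members is a subset of $K$ and, whenever $t\in\mathcal W$ and $g$ is a $K$-finite function defined on $t$, either $g$ is constant on $t$, or $g$ is injective on $t$ and $g[t]\in\mathcal W$.

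\begin{lemma}\label{lem:reduce}
If $\mathcal W$ is stable and nonempty, then there are $\alpha$ and distinct $N$-finite sets $S_0,\ldots,S_{m-1}\subseteq\dom c_\alpha$ such that
\[
 \{c_\alpha[S_i]:i<m\}\in\mathcal W\quad\text{and}\quad\{S_i:i<m\}\notin\mathcal W.
\]
Moreover, the $S_i$ either are all singletons or all have nonstandard size.
\end{lemma}

\begin{proof}
Let $\alpha$ be least such that some $t=\{t_0,\ldots,t_{m-1}\}\in\mathcal W$ has a support consisting of indices $\leq\alpha$. No member of $\mathcal W$ has support below $\alpha$. So a $K$-finite function whose values on $t$ have support below $\alpha$ is constant on $t$.

Write $t_i=f(l_i,c_\alpha)$, where $l_i=(i,c_F)$, the set $F$ lies below $\alpha$, and $f$ is $K$-finite on $L\times D_\alpha$ with $L=m\times D_F$. As $|L|\leq b_\alpha$, (U2) makes $f$ canonical on some $L\times X_r$, with $K$-finite data $\lambda$ and $S$. On this set, $\lambda(l)$ and $d[S(l)]$ are $K$-finite functions of $f(l,d)$.

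Put $S_i=S(l_i)$. The values $\lambda(l_i)$ and $|c_\alpha[S_i]|=|S_i|$ have support below $\alpha$, so they do not depend on $i$. Since the $t_i$ are distinct, canonicity shows that the sets $c_\alpha[S_i]$ are distinct. Hence they form a member of $\mathcal W$.

If their common size is standard, then for some standard $v$ their $v$-th elements are not all equal. In that case apply stability to the function sending a set to the singleton of its $v$-th element, and replace each $S_i$ by the corresponding singleton. In either case $\{S_i:i<m\}$ has support below $\alpha$, so it is not in $\mathcal W$.
\end{proof}

Below we use that $\exists w<s\ \theta$ is equivalent to a $\Pi_n$-formula over $I\Sigma_n$ if $\theta$ is $\Pi_n$.

\begin{proof}[Proof of Theorem \ref{thm:hier}(1)]
For every $\alpha$, let $A^0$ be the $e$-element order, let $B_0=y_\alpha$, and never add colors. Thus $D_\alpha$ may be identified with $[y_\alpha]^e$, and $U_\alpha$ is generated by the sets $[B_r]^e$.

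The uniform $(e+1)$-sets form a stable family. Indeed, a $K$-finite function identifies either all pairs from a uniform set or none, and in the second case the image is uniform. Also, distinct elements of $K$ are separated by a $K$-finite set. If this family were nonempty, Lemma \ref{lem:reduce} would give $e+1$ distinct singletons in an $e$-element set. So it is empty, and $\FRT^{e+1}_2(\Sigma_{n+1})$ fails in $N$ by Lemma \ref{lem:sierp}.

Given $x,k\in N$, choose $q\geq1$ with $x,k\leq x_q$. Let $\chi:[x_{q+2}]^e\to k$ have graph $\exists w\,\theta(d,i,p,w)$, where $\theta$ is $\Pi_n$. Choose $\alpha$ of level $q$ outside a support of $p$. The color $i=\chi(c_\alpha)$ has a support at lower levels. So $i$ and $p$ have a common support $F$ with $\alpha\notin F$.

For some $s\in K$, $N\models\exists w<s\ \theta(c_\alpha,i,p,w)$. By Lemma \ref{lem:ext}(1), this formula holds in $K$ throughout a box $X\times[B_r]^e$, where $X\subseteq D_F$. So the $\Pi_n$-formula
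\[
 \forall d\in[B_r]^e\ \exists w<s\ \theta(d,i,p,w)
\]
holds throughout $X$, and therefore in $N$. Thus $B_r$ is homogeneous for $\chi$, and $|B_r|\geq b_\alpha\geq x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hier}(2)]
For $\alpha$ of level $q$, let $D_\alpha$ consist of the increasing maps $x_q\to y_\alpha$. Enumerate $\Lambda$ in order type $\omega$. Assign to each $\alpha$ a $\Pi_n$-formula $\theta_\alpha(v,p,w)$ and a term $p_\alpha$ whose support is enumerated before $\alpha$. Since the levels are infinite, we can let every pair of a formula and a term occur at every level. We construct the $U_\alpha$ in the order of this enumeration.

At stage $\alpha$, call color $j$ of a $K$-finite structure $B$ \emph{red} if, for some $s\in K$,
\[
 N\models\exists w<s\ \theta_\alpha(v,p_\alpha,w)\text{ for every $e$-set $v$ of color $j$ in $B$}.
\]
By Lemma \ref{lem:ext}(1), this depends only on ultrafilters already constructed. A red color remains red in refinements. There are two cases.

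\emph{Case 1. For all $j\in\NN$, every $\alpha$-large $j$-structure is refined by an $\alpha$-large $(j+1)$-structure in which color $j$ is red.} Put $j_0=0$ and $B_0=y_\alpha$. Whenever a color is added, make it red.

\emph{Case 2. Otherwise.} Let the $j_0$-structure $B_0$ be a counterexample, and add colors by (R3). No $\alpha$-large refinement of $B_0$ has a red color $j\geq j_0$. For otherwise we could erase the other new colors and rename $j$ as $j_0$, which preserves universality.

In both cases, list as $T_{j_0},T_{j_0+1},\ldots$ all $K$-finite clique-free $e$-graphs consisting of cells of $x_q$. For $j_0\leq i<j$, let $A^j$ give color $i$ to the cells that lie in $T_i$ and in no earlier graph of the list. No other cell is colored in $A^j$. Build $U_\alpha$ with (U1), (U2) and $j_r\to\infty$. This defines $N$.

Call an $e$-element subset of $N$ \emph{wild} if it belongs to no $K$-finite clique-free $e$-graph. The construction ensures the following.
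\begin{itemize}
 \item[($*$)] If a cell of $x_q$ in $N$ is not wild, then there is a standard $j\geq j_0$ such that, for all large $r$, the cell has color $j$ in $A^{j_r}$ and its image under $c_\alpha$ has color $j$ in $B_r$.
\end{itemize}

The wild sets form a stable family. An $e$-set $t\subseteq K$ lies in the clique-free graph $\{t\}$. Now let $g$ be $K$-finite, and classify the $e$-subsets of $\dom g$, listed increasingly, by the pattern of equalities among their $g$-values. By Lemma \ref{lem:faces}, each pattern other than ``all equal'' and ``all distinct'' defines a clique-free $e$-graph. So $g$ is constant or injective on each wild set. Finally, the $e$-sets that $g$ maps injectively to members of a given clique-free $e$-graph form a clique-free $e$-graph. So injective images of wild sets are wild.

If a wild set existed, Lemma \ref{lem:reduce} would give a cell that is not wild but whose image under some $c_\alpha$ is wild. This contradicts ($*$), since the color classes of $B_r$ are $K$-finite and clique-free. So no set is wild. Color each $e$-set $d$ by the least $i$ such that $\eta(i)$ is a clique-free $e$-graph containing $d$. This is a total $\Sigma_{n+1}$-coloring with $a$ colors and no homogeneous set of size $e+1$. Hence $\FRT^e(\Sigma_{n+1})$ fails in $N$.

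It remains to verify $\FRT^e_2(\Sigma_{n+1})$. Let $q\geq1$ and let $\chi:[x_{q+2}]^e\to2$ be $\Sigma_{n+1}$. Choose $\alpha$ of level $q$ such that $\exists w\,\theta_\alpha(v,p_\alpha,w)$ defines $\chi(v)=0$. We show that $\ran c_\alpha$, which has size $x_q$, is homogeneous. In Case 1, ($*$) shows that each of its $e$-subsets has a red color, so $\chi$ is constantly $0$ on them.

In Case 2 we show that $\chi$ is constantly $1$ on them. Suppose that $\chi(c_\alpha[u])=0$, where $u\in[x_q]^e$ has the color $j\geq j_0$ given by ($*$). By \eqref{eq:scales}, $u$ and $p_\alpha$ are given by terms on some $D_F$ with $\alpha\notin F$. There are $s\in K$, a box $X\subseteq D_F$ and $r$ with $j_r>j$ such that, for all $z\in X$ and $d\in X_r$, the set $u(z)$ has color $j$ in $A^{j_r}$ and
\begin{equation}\label{eq:red}
 K\models\exists w<s\ \theta_\alpha(d[u(z)],p_\alpha(z),w).
\end{equation}
In $K$, label each $e$-set $v$ of color $j$ in $B_r$ by
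\[
 \{u'\in[x_q]^e:v=d[u']\text{ for some }d\in X_r\}.
\]
These $v$ are the copies of a single structure, and there are at most $b_\alpha$ labels. By (R1), the label is constant on an $\alpha$-large substructure $B$ of $B_r$. Since $A^{j_r}$ embeds in $B$, the constant label contains every $u'$ of color $j$. So for each $z\in X$, every $e$-set of color $j$ in $B$ has the form $d[u(z)]$ with $d\in X_r$. By \eqref{eq:red} and Lemma \ref{lem:ext}(1), color $j$ of $B$ is red. This is impossible in Case 2.
\end{proof}

\section{Full Ramsey Scheme and Weak Pigeonhole Principle}

The last separation is Theorem \ref{thm:full}(3).

\begin{theorem}\label{thm:frt}
$K$ has a good extension satisfying $\FRT+\neg\WPHP(\Sigma_{n+1})$.
\end{theorem}

To handle arbitrary formulae we use densely ordered indiscernibles, as in Ehrenfeucht--Mostowski models. Keep $\Lambda$, $b_\alpha$, $y_\alpha$ and $x_q$ from section 6. For $\alpha$ of level $q$ and standard $i\geq1$, put
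\[
 Q_i=\{m/x_q^i:0<m<x_q^i\},
\]
suppressing $q$ from the notation. By (R1), there is a decreasing sequence of $\alpha$-large $0$-structures $B_r$ such that, for every $i$, the sets $\Emb(Q_i,B_r)$ generate a $b_\alpha$-complete ultrafilter $U_{\alpha,i}$.

For each $i$, the separated family $(U_{\alpha,i})_\alpha$ gives an extension $N_i$ of $K$, with generators $c_{\alpha,i}$. Restriction to $Q_i$ sends $U_{\alpha,i+1}$ to $U_{\alpha,i}$. So $N_i\subseteq N_{i+1}$, with $c_{\alpha,i}=c_{\alpha,i+1}{\restriction}Q_i$. Let $N=\bigcup_iN_i$ and $c_\alpha=\bigcup_ic_{\alpha,i}$. Taking all the $c_{\alpha,i}$ as coordinates exhibits $N$ as some $K_U$, so Lemma \ref{lem:ext} applies to it.

Say that an element \emph{avoids} $\alpha$ if it has a support omitting $\alpha$ in some $N_i$. If $\alpha$ has level $q\geq1$, then by \eqref{eq:scales} all numbers below $x_q$ and all $N$-finite subsets of $Q_i$ avoid $\alpha$.

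\begin{lemma}\label{lem:indisc}
Let $\alpha$ have positive level, let $p$ avoid $\alpha$, and let $u,u'\subseteq Q_i$ be $N$-finite sets of equal size. Then for every formula $\varphi$,
\[
 N\models\varphi(c_\alpha[u],p)\leftrightarrow\varphi(c_\alpha[u'],p).
\]
\end{lemma}

\begin{proof}
Add symbols for the primitive recursive functions, and use induction on quantifier rank, for all $i$, $p$, $u$ and $u'$ at once. By symmetry, one direction suffices.

Let $\varphi$ be quantifier-free and $N\models\varphi(c_\alpha[u],p)$. Increasing $i$, we may assume that $u$, $u'$ and $p$ are given by terms of $N_i$ whose support omits $\alpha$. Then $K\models\varphi(d[u(z)],p(z))$ for all $(z,d)$ in a box $X\times\Emb(Q_i,B_r)$. We may assume that $u(z)$ and $u'(z)$ are subsets of $Q_i$ of equal size for all $z\in X$.

Label each $d'\in\Emb(Q_i,B_r)$ by the set of pairs $(v,v')$ of subsets of $Q_i$ such that $d'[v']=d[v]$ for some $d\in\Emb(Q_i,B_r)$. There are at most $b_\alpha$ labels, so the label is constant on $\Emb(Q_i,B_{r'})$ for some $r'\geq r$. If $|v|=|v'|$, then two copies of $Q_i$ can be amalgamated by identifying $v$ with $v'$, and the resulting order embeds in $B_{r'}$. So the constant label contains all such pairs. Therefore $\varphi(d'[u'(z)],p(z))$ holds throughout $X\times\Emb(Q_i,B_{r'})$, and $N\models\varphi(c_\alpha[u'],p)$.

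For the quantifier step, suppose that $N\models\psi(z,c_\alpha[u],p)$. Increasing $i$, write $z=f(c_\alpha[Q_i],p')$, where $f\in K$ and $p'$ avoids $\alpha$. There are $|Q_i|$ points of $Q_{2i}$ strictly between any two consecutive points of $Q_i\cup\{0,1\}$. So there is an $N$-finite $v\subseteq Q_{2i}$ of size $|Q_i|$ such that the order isomorphism $Q_i\to v$ maps $u$ onto $u'$.

The same primitive recursive operation, with parameters $u$ and $Q_i$, extracts $c_\alpha[u]$ from $c_\alpha[Q_i]$ and $c_\alpha[u']$ from $c_\alpha[v]$. Apply the induction hypothesis to the sets $Q_i,v\subseteq Q_{2i}$ and the parameter $(f,p,p',u,Q_i)$, which avoids $\alpha$. It gives $N\models\psi(f(c_\alpha[v],p'),c_\alpha[u'],p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frt}]
Given $x,e,k\in N$, choose $q\geq1$ with $x,k<x_q$. Let $\chi:[x_{q+2}]^e\to k$ be definable from $p$, and choose $\alpha$ of level $q$ that $p$ avoids. Every color avoids $\alpha$. So by Lemma \ref{lem:indisc}, all $e$-subsets of the $N$-finite set $c_\alpha[Q_1]$ have the same color. This set has size $x_q-1\geq x$. Hence $N\models\FRT$.

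As $b_{(0,0)}=2a$, Lemma \ref{lem:box} shows that every $z<2a$ in $N$ lies in $K$. Sending $z$ to the least $i$ with $\eta(i)=z$ gives a $\Sigma_{n+1}$-injection $2a\to a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diagram}]
The implications and the equivalence come from Theorem \ref{thm:known} and Proposition \ref{pro:impl}. The displayed chain is strict by Theorems \ref{thm:known}(2), \ref{thm:hier} and \ref{thm:full}(1). By Theorem \ref{thm:full}(3), no member of the chain implies $\WPHP(\Sigma_{n+1})$. By Theorem \ref{thm:full}(2), $\WPHP(\Sigma_{n+1})$ implies no member above $\GPHP(\Sigma_{n+1})$.
\end{proof}

\section{Questions}

Theorem \ref{thm:diagram} compares single principles and does not settle their conjunctions. The models of section 6 all violate $\WPHP(\Sigma_{n+1})$, since they add no element below $2a$.

\begin{question}
Is the Ramsey hierarchy still strict over $I\Sigma_n+\WPHP(\Sigma_{n+1})$?
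\end{question}

In Theorem \ref{thm:hier}, unlike Theorem \ref{thm:full}, the hypotheses concern only $\Sigma_{n+1}$-colorings.

\begin{question}
Does $I\Sigma_n$ together with $\FRT^2_2$ for all formulae prove $\FRT^e(\Sigma_{n+1})$ for every standard $e$?
\end{question}

\end{document}
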